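\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\uu}{\mathbf u}

\begin{document}
\title{All density functions of the continuous TASEP on a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the probability density function of the continuous multi-type TASEP on a ring for every permutation of the $n$ particles. It is an explicit differential operator applied to the Vandermonde determinant. The $n!$ densities form a basis of the $S_n$-harmonic polynomials, and they satisfy a recursion that solves a problem of Aas and Linusson. The formula is the limit of an exact count of multiline queues, valid for all ring sizes and with spectral parameters. From this count we also obtain the probability of any initial sequence in the discrete chain, and an independence property conjectured by Ayyer and Linusson.
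\end{abstract}

\maketitle

\section{Introduction}

Let particles labeled $1,\dots,n$ perform the totally asymmetric exclusion process (TASEP) on a ring with $N$ sites. When $N\to\infty$ and the ring is scaled to length one, the stationary distribution converges to a distribution $\Xi_n$, the \emph{continuous TASEP} of Aas and Linusson \cite{AL}. It is described by $n!$ polynomials: $g_\pi(q_1,\dots,q_n)$ is the density for seeing the labels $\pi_1,\dots,\pi_n$ at the points $q_1<\dots<q_n$. The purpose of this paper is to compute all of them. Section~\ref{S:back} contains the definitions.

Aas and Linusson showed that for the reverse permutation $w_0$ the density is $n!$ times the Vandermonde determinant. They also found $g_{s_1w_0}$ and $g_{s_2w_0}$, and conjectured a formula for $s_{k_1}\cdots s_{k_r}w_0$ when the simple transpositions $s_{k_i}$ commute. Aas, Grinberg and Scrimshaw \cite{AGS} proved that conjecture in its discrete form, using multiline queues with a weight (spectral parameter) on each site. To our knowledge this is the most general density formula so far. Up to rotation it covers a Fibonacci number of the $n!$ permutations. The conjecture of \cite{AL} on two-point correlations was proved by Pahuja and De Sarkar \cite{PD}.

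For a fixed ring, it is known that all stationary weights can be generated from one of them by divided differences in the $N$ spectral parameters \cite{C,CGW,CMW}. There the operator to be applied changes with $N$ and with the positions of the particles. We use at most $\binom n2$ divided differences, in $n$ auxiliary variables, and they depend on $\pi$ alone. This is what allows us to let $N\to\infty$.

\subsection{Results}
Theorem~\ref{T:cont} gives $g_\pi$ for every $n$ and $\pi$:
\[
g_\pi=\pm R_\pi\Big(\frac{\partial}{\partial q_1},\dots,\frac{\partial}{\partial q_n}\Big)g_{w_0},
\qquad
R_\pi=D^\pi\prod_{k=1}^n\sum_{j=0}^{k-1}\frac{(-y_k)^j}{j!},
\]
where $D^\pi$ is a Demazure operator. It is the limit of Theorem~\ref{T:disc}, which holds for all $N\ge n$ and all spectral parameters.

In Theorem~\ref{T:basis} we deduce that the $g_\pi$ are a basis of the $S_n$-harmonic polynomials. In particular they all satisfy Laplace's equation, which corrects a computation reported in \cite{AL}, see Remark~\ref{R:laplace}. The same theorem gives operators that generate all densities from $g_{w_0}$, as asked for in the open problem of \cite[Section 3.1]{AL}.

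Section~\ref{S:initial} concerns the discrete chain on permutations $w$ of $1,\dots,N$. The probability of a decreasing initial sequence was found in \cite[Theorem 5.1]{AL}. Theorem~\ref{T:initial} treats all initial sequences. Its simplest case is
\[
\P(w_1\le k_1,\dots,w_r\le k_r)=\frac{k_1\cdots k_r}{N^r}\qquad\text{for }k_1<\dots<k_r .
\]
In Section~\ref{S:corr} we conclude that two blocks of particles are independent when their labels are further apart than their positions. Ayyer and Linusson proved such independence for two particles and conjectured it for more \cite[Section 8]{AyL}.

We do not settle the observation in \cite{AL} that $w_0$ seems to be the least likely and the identity the most likely permutation under $\Xi_n$.

\section{Background and definitions}\label{S:back}

\subsection{Multi-type TASEP on a ring}
The sites are numbered $1,\dots,N$ from left to right, and $n\le N$ of them carry the particles $1,\dots,n$. At rate one, each particle changes places with the content of the site cyclically to its left, provided that this is a vacancy or a larger label. The chain is irreducible. We write a state as $(\pi,b)$, meaning that label $\pi_i$ is at site $b_i$, where $b_1<\dots<b_n$.

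For a word $\pi$, let $\pi s_i$ be $\pi$ with the entries in positions $i,i+1$ exchanged, and let $\tau_i\pi$ be $\pi$ with these two entries put in increasing order. For $\pi\in S_n$ put $\rho\pi=\pi_n\pi_1\dots\pi_{n-1}$ and $\eps(\pi)=\operatorname{sgn}(w_0\pi)$, where $w_0=n\dots21$.

\subsection{Multiline queues}
A \emph{multiline queue} (MLQ) has $n$ rows of length $N$, with boxes at $k$ of the sites in the $k$th row from the top. The box in row $1$ is labeled $1$. Once row $k$ is labeled, the labels $1,\dots,k$ are passed down in this order, each to the first unlabeled box of row $k+1$ weakly to its right, cyclically. The remaining box gets the label $k+1$.

Give a box at site $c$ the weight $x_c>0$. Throughout, $e_j$ is the elementary symmetric polynomial $e_j(x_1,\dots,x_N)$, and $h_j$ denotes a complete symmetric polynomial, with $h_j=0$ for $j<0$. Let $G_\pi(b)$ be the sum, over all MLQs with bottom row $(\pi,b)$, of the product of the weights of the boxes in the first $n-1$ rows. Then
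\begin{equation}\label{E:P}
\P(\pi,b)=\frac{x_{b_1}\cdots x_{b_n}\,G_\pi(b)}{e_1e_2\cdots e_n}
\end{equation}
is a probability distribution. It is unchanged if the sites and their weights are rotated together.

If all $x_c=1$, then $G_\pi(b)$ counts MLQs, and \eqref{E:P} is the stationary distribution of the TASEP by the theorem of Ferrari and Martin \cite{FM}. In this case we set
\[
g_\pi(q)=\lim_{N\to\infty}N^n\,\P\big(\pi,(\lceil Nq_1\rceil,\dots,\lceil Nq_n\rceil)\big),\qquad 0<q_1<\dots<q_n<1 .
\]
The convergence will be seen to be uniform, so this is the density used in \cite{AL}.

\subsection{The PushTASEP}
For general weights we need a different chain. Assume $N>n$. At rate $1/x_c$, the particle at site $c$, if there is one, leaves and travels to the right. Whenever the traveler reaches an occupied site, the smaller of the two labels stays and the larger travels on. The traveler stops at the first vacant site. The whole move is instantaneous. The chain is irreducible, since the labels $1,2,\dots$ can be brought to prescribed sites one at a time without disturbing smaller labels.

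\begin{theorem}[Ayyer--Martin \cite{AM}; see also \cite{AMW}]\label{T:AM}
The stationary distribution of this chain is \eqref{E:P}.
\end{theorem}

This is Theorem 1 of \cite{AM} in its multiline form. The order of the labels is reversed there.

\subsection{Demazure operators and harmonic polynomials}
Let $s_i$ act on polynomials in $y_1,\dots,y_n$ by exchanging $y_i$ and $y_{i+1}$. Put
\[
\delta_if=\frac{f-s_if}{y_i-y_{i+1}},\qquad D_if=\delta_i(y_if).
\]
The operator $D_i$ is homogeneous of degree zero and fixes $1$. It commutes with multiplication by $s_i$-invariant polynomials, and $D_if$ is $s_i$-invariant. The $D_i$ satisfy the braid relations \cite{M}, so we may define $D^\pi$ for $\pi\in S_n$ by
\[
D^{\id}=1,\qquad D^{\pi s_i}=D_iD^\pi\quad\text{if }\pi_i<\pi_{i+1}.
\]

Let $I$ be the ideal generated by the symmetric polynomials in $y_1,\dots,y_n$ without constant term, and write $\equiv$ for congruence modulo $I$. Each $D_i$ preserves $I$. Comparing coefficients in $\prod_{j\ge k}(1-zy_j)^{-1}\equiv\prod_{j<k}(1-zy_j)$ gives
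\begin{equation}\label{E:h}
h_d(y_k,\dots,y_n)\equiv0\quad\text{for }d\ge k,\qquad\text{in particular } y_n^n\equiv0 .
\end{equation}

Let $\Delta(q)=\prod_{k<l}(q_l-q_k)$ and $\partial_i=\partial/\partial q_i$. A polynomial is \emph{$S_n$-harmonic} if it is killed by $\partial_1^m+\dots+\partial_n^m$ for every $m\ge1$. By \cite{St}, these are exactly the polynomials $P(\partial)\Delta$, they form a space of dimension $n!$, and $P(\partial)\Delta=0$ if and only if $P\in I$.

\section{Discrete and continuous density functions}\label{S:dens}

The following polynomials describe the discrete and the continuous chain, respectively:
\begin{align*}
Q_\pi&=D^\pi\prod_{k=1}^nE_{k-1}(y_k),\qquad\text{where } E_k(y)=\sum_{j=0}^ke_j\,(-y)^j,\\
R_\pi&=D^\pi\prod_{k=1}^n\sum_{j=0}^{k-1}\frac{(-y_k)^j}{j!}.
\end{align*}
We first state the results on $\Xi_n$ and derive them from the discrete results, which are proved in Section~\ref{S:disc}.

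\subsection{Densities of the continuous chain}

\begin{theorem}\label{T:cont}
For every $n\ge1$ and every $\pi\in S_n$,
\[
g_\pi=\eps(\pi)\,n!\;R_\pi(\partial_1,\dots,\partial_n)\,\Delta .
\]
\end{theorem}

\begin{proof}
Take all $x_c=1$ in Theorem~\ref{T:disc}, so that $e_j=\binom Nj$. Since $D^\pi$ is homogeneous of degree zero, the coefficient of $y^\alpha$ in $Q_\pi$ is a polynomial in $N$ of degree at most $|\alpha|$. Its coefficient of $N^{|\alpha|}$ is the coefficient of $y^\alpha$ in $R_\pi$. Also, $\nabla^\alpha\Delta$ equals $\partial^\alpha\Delta$ up to terms of degree less than $\binom n2-|\alpha|$. By \eqref{E:unweighted}, $G_\pi(b)$ is therefore a polynomial in $(b,N)$ of total degree at most $\binom n2$, and
\[
N^{-\binom n2}G_\pi(Nq)\longrightarrow\eps(\pi)\,R_\pi(\partial)\Delta(q)\prod_{d=1}^{n-1}\frac1{d!}
\]
uniformly on $[0,1]^n$. It remains to use $e_1\cdots e_n\sim N^{n+\binom n2}/\prod_{d=1}^nd!$ in \eqref{E:P}.
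\end{proof}

\begin{example}
For $n=3$ we get
\begin{align*}
R_{123}&=(1-y_2)(1-y_3+\tfrac12y_3^2),& R_{213}&=1-y_3+\tfrac12y_3^2,& R_{312}&=1-y_3,\\
R_{132}&=1-y_2-y_3+\tfrac12y_2y_3,& R_{231}&=1-\tfrac12y_2y_3,& R_{321}&=1 .
\end{align*}
Lemma~\ref{L:left} below gives $R_{4\sigma}=R_\sigma(y_2,y_3,y_4)$ for $\sigma\in S_3$. This reproduces the expressions for $g_{4213}$, $g_{4132}$, $g_{4231}$ and $g_{4312}$ in \cite{AL}.

For every $n$, the density of the identity is a single determinant:
\[
g_{\id}=(-1)^{\binom n2}\,n!\,\det\left[\sum_{l=0}^{i-1}(-1)^l\binom{j-1}{l}q_i^{\,j-1-l}\right]_{i,j=1}^n .
\]
\end{example}

\begin{theorem}\label{T:basis}
The following hold for every $n$.
\begin{enumerate}
\item[(a)] The part of highest degree of $g_\pi$ is $\eps(\pi)g_{w_0}$.
\item[(b)] We have $g_\pi(q)=g_{\rho\pi}(q_n-1,q_1,\dots,q_{n-1})$, and for $\pi_i<\pi_{i+1}$,
\[
g_{\pi s_i}(q)=\int_{q_i}^{q_{i+1}}(\partial_ig_\pi)(q_1,\dots,q_{i-1},\,t,\,q_i+q_{i+1}-t,\,q_{i+2},\dots,q_n)\,dt .
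\]
These two rules generate every $g_\pi$ from $g_{w_0}$.
\item[(c)] The polynomials $g_\pi$, $\pi\in S_n$, form a basis of the space of $S_n$-harmonic polynomials.
\end{enumerate}
\end{theorem}

Part (a) was observed for small $n$ in \cite{AL}, where the rotation rule in (b) also appears. Integral operators of the kind in (b) were used by Gutkin \cite{Gu} for particles with delta interaction.

\begin{proof}
(a) Every $R_\pi$ has constant term $1$. The polynomial $R_{w_0}$ is symmetric, so $g_{w_0}=n!\,\Delta$.

(b) The first rule is the limit of Lemma~\ref{L:three}(c). For the second, let $f=\partial_ig_\pi$. We have $(y_i-y_{i+1})R_{\pi s_i}=y_iR_\pi-s_i(y_iR_\pi)$. Since $\Delta$ is antisymmetric and $\eps(\pi s_i)=-\eps(\pi)$, this gives
\[
(\partial_i-\partial_{i+1})g_{\pi s_i}=-f-s_if .
\]
The integral satisfies the same differential equation. Both sides of the rule vanish for $q_i=q_{i+1}$, the left side because $R_{\pi s_i}$ is $s_i$-invariant. So they are equal. The TASEP on $n$ sites is irreducible, hence so is its reversal, and therefore every permutation is reached from $w_0$ by rotations and by turning ascents into descents.

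(c) The $g_\pi$ are harmonic by Theorem~\ref{T:cont}, so we need only prove linear independence. Let $\mathcal K$ be the space of functions $a\colon S_n\to\mathbb R$ with $\sum_\pi a(\pi)g_\pi=0$, or equivalently
\[
\sum_\pi a(\pi)\eps(\pi)R_\pi\equiv0 .
\]
Apply $1-D_i$ to this congruence. If $\pi_i>\pi_{i+1}$, then $R_\pi$ is killed. Otherwise $\eps(\pi)R_\pi$ becomes $\eps(\pi)R_\pi+\eps(\pi s_i)R_{\pi s_i}$. Thus $a\in\mathcal K$ implies $a\circ\tau_i\in\mathcal K$. By the rotation rule it also implies $a\circ\rho\in\mathcal K$.

Fix $\sigma\in S_n$. Some composition of the $\tau_i$ sends every permutation to $\id$. By irreducibility, some composition of the $\tau_i$ and $\rho$ sends $\id$ to $\sigma$. Hence the constant function with value $a(\sigma)$ lies in $\mathcal K$. Since $\sum_\pi g_\pi\ne0$, we get $a(\sigma)=0$.
\end{proof}

\begin{remark}\label{R:laplace}
It is reported in \cite[Section 3.1]{AL} that for $n=5$ Laplace's equation holds for only $15$ of the $24$ cyclic classes. By (c), that computation must contain an error. One can also see directly why the equation appears. When no two particles are adjacent, the balance equation of the TASEP reads $\sum_i\big(G_\pi(b+\uu_i)-G_\pi(b)\big)=0$, where $\uu_i$ is the $i$th unit vector. In its Taylor expansion the first order term vanishes by rotation invariance, and the second order term is half the Laplacian.
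\end{remark}

\subsection{Weights of the discrete chain}\label{S:disc}
Let $\nabla_i$ be the backward difference, $\nabla_if(b)=f(b)-f(b-\uu_i)$.

\begin{theorem}\label{T:disc}
Let $N\ge n$ and $\pi\in S_n$, and write $Q_\pi=\sum_\alpha c_{\pi,\alpha}y^\alpha$. For all $1\le b_1<\dots<b_n\le N$,
\begin{equation}\label{E:main}
G_\pi(b)=\eps(\pi)\sum_\alpha c_{\pi,\alpha}\det\big[h_{j-1-\alpha_i}(x_1,\dots,x_{b_i})\big]_{i,j=1}^n .
\end{equation}
In particular, if all $x_c=1$, the number of MLQs with bottom row $(\pi,b)$ is
\begin{equation}\label{E:unweighted}
G_\pi(b)=\eps(\pi)\,Q_\pi(\nabla_1,\dots,\nabla_n)\,\Delta(b)\prod_{d=1}^{n-1}\frac1{d!}.
\end{equation}
\end{theorem}

A TASEP with repeated labels is a projection of this one, so its stationary probabilities are obtained by summing over $\pi$.

We will check that the right side of \eqref{E:main} solves the balance equations of the PushTASEP. As in the coordinate Bethe ansatz \cite{Sch,TW}, these split into a free equation, a condition for two colliding particles, and periodicity. Periodicity is the main point. It rests on the next two lemmas, which describe what happens when one letter of the identity is moved to the front or to the back.

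Call a polynomial \emph{reduced} if its degree in $y_i$ is less than $i$ for every $i$.

\begin{lemma}\label{L:left}
If $P$ is reduced, then so is every $D_iP$, and
\[
D_1D_2\cdots D_{k-1}P=P(y_2,\dots,y_k,0,y_{k+1},\dots,y_n).
\]
\end{lemma}

\begin{proof}
The polynomial $y_iP$ has degree at most $i$ in each of $y_i$ and $y_{i+1}$, so $\delta_i(y_iP)$ has degree at most $i-1$ in each. This proves the first claim. In particular $D_1\cdots D_{k-1}P$ does not involve $y_1$, and we may evaluate it at $y_1=0$. By definition $(D_if)(\dots,0,t,\dots)=f(\dots,t,0,\dots)$, where the arguments shown are in positions $i$ and $i+1$. Use this for $i=1,\dots,k-1$.
\end{proof}

Thus every $Q_\pi$ is reduced. The case $k=n$ gives $Q_{n\sigma}=Q_\sigma(y_2,\dots,y_n)$ for the identity $\sigma\in S_{n-1}$. Applying $D_2,\dots,D_{n-1}$ extends this to all $\sigma\in S_{n-1}$. By induction, $Q_{w_0}=1$.

\begin{lemma}\label{L:right}
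For $1\le k\le n$ put $C_k=D_{n-1}\cdots D_{k+1}D_k$ and $U_k=\prod_{j=k+1}^nE_{j-1}(y_j)$. For every polynomial $f$ in $y_1,\dots,y_k$,
\begin{align}
C_k\big(y_k^k\,f\,U_k\big)&\equiv0,\label{E:r1}\\
C_k\big(f\,E_{k-1}(y_k)\,U_k\big)&\equiv(C_kf)\prod_{j=k}^nE_j(y_j).\label{E:r2}
\end{align}
\end{lemma}

\begin{proof}
We use downward induction on $k$. For $k=n$ we have $C_n=1$ and $U_n=1$, and both claims follow from $y_n^n\equiv0$. Let $k<n$. Then $C_k=C_{k+1}D_k$ and $U_k=E_k(y_{k+1})U_{k+1}$, where $U_{k+1}$ involves neither $y_k$ nor $y_{k+1}$.

Since $C_k$ commutes with multiplication by $y_1,\dots,y_{k-1}$, it suffices to prove \eqref{E:r1} when $y_k^kf=y_k^d$ with $d\ge k$. The Leibniz rule $\delta_k(FG)=(\delta_kF)G+(s_kF)\delta_kG$ gives
\[
D_k(y_k^dU_k)=h_d(y_k,y_{k+1})\,E_k(y_{k+1})\,U_{k+1}+y_{k+1}^{d+1}\,\delta_k\big(E_k(y_{k+1})\big)\,U_{k+1}.
\]
Apply $C_{k+1}$. The second term goes into $I$, by \eqref{E:r1} for $k+1$. By \eqref{E:r2} for $k+1$, the first term becomes congruent to a multiple of $C_{k+1}h_d(y_k,y_{k+1})$. This polynomial equals $h_d(y_k,\dots,y_n)$, because $D_j(1-zy_j)^{-1}=(1-zy_j)^{-1}(1-zy_{j+1})^{-1}$. It lies in $I$ by \eqref{E:h}, which proves \eqref{E:r1}.

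By \eqref{E:r1} we may replace $E_{k-1}(y_k)$ by $E_k(y_k)$ on the left side of \eqref{E:r2}. The product $E_k(y_k)U_k$ is $s_k$-invariant, so the left side is congruent to
\[
E_k(y_k)\;C_{k+1}\big((D_kf)\,E_k(y_{k+1})\,U_{k+1}\big).
\]
Now \eqref{E:r2} for $k+1$ finishes the proof.
\end{proof}

Note that $E_N(y)=\prod_{c=1}^N(1-x_cy)$.

\begin{proposition}\label{P:rot}
For every $\pi\in S_n$,
\[
Q_\pi(y_1,\dots,y_n)\equiv E_N(y_n)\,Q_{\rho\pi}(y_n,y_1,\dots,y_{n-1}).
\]
\end{proposition}

\begin{proof}
Let $k=\pi_n$, and suppose first that $\pi_1<\dots<\pi_{n-1}$. Then $Q_\pi=C_kQ_{\id}$ and $Q_{\rho\pi}=D_1\cdots D_{k-1}Q_{\id}$. Lemmas~\ref{L:right} and~\ref{L:left} give
\[
Q_\pi\equiv\prod_{j<k}E_{j-1}(y_j)\prod_{j\ge k}E_j(y_j),\qquad
Q_{\rho\pi}=\prod_{j<k}E_{j-1}(y_{j+1})\prod_{j>k}E_{j-1}(y_j).
\]
The claim follows, since $E_n(y_n)\equiv E_N(y_n)$.

Every other permutation ending in $k$ is reached from this one by steps $\pi\to\pi s_i$ with $i\le n-2$ and $\pi_i<\pi_{i+1}$. Such a step replaces $Q_\pi$ by $D_iQ_\pi$ and $Q_{\rho\pi}$ by $D_{i+1}Q_{\rho\pi}$. This amounts to applying $D_i$ to both sides of the congruence.
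\end{proof}

We next write \eqref{E:main} as a coefficient extraction. For a power series $f$ in $y_1,\dots,y_n$, let $\Lambda(f)$ be the coefficient of $y_2y_3^2\cdots y_n^{n-1}$ in $\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,\sigma f$. Then $\Lambda(s_if)=-\Lambda(f)$. An antisymmetric series has no terms of degree less than $\binom n2$, so $\Lambda(Pf)=0$ for all $P\in I$.

Extend the weights to $c\in\mathbb Z$ by $x_{c+N}=x_c$. Define power series $H_c(y)$ by $H_0=1$ and $H_{c-1}=(1-x_cy)H_c$. Then $H_c=\sum_jh_j(x_1,\dots,x_c)y^j$ for $c\ge1$, and for all $c$,
\begin{equation}\label{E:H}
H_c-H_{c-1}=x_c\,y\,H_c,\qquad H_{c-N}=E_N\,H_c .
\end{equation}
For arbitrary $b\in\mathbb Z^n$ put
\[
\langle P\rangle_b=\Lambda\big(P\,H_{b_1}(y_1)\cdots H_{b_n}(y_n)\big),\qquad\Phi_\pi(b)=\eps(\pi)\langle Q_\pi\rangle_b .
\]
The determinant in \eqref{E:main} is $\langle y^\alpha\rangle_b$, so we have to prove $G_\pi=\Phi_\pi$.

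\begin{lemma}\label{L:three}
Let $\pi\in S_n$ and $b\in\mathbb Z^n$.
\begin{enumerate}
\item[(a)] $\sum_{i=1}^n\big(\Phi_\pi(b)-\Phi_\pi(b-\uu_i)\big)/x_{b_i}=0$.
\item[(b)] If $b_i=b_{i+1}$, then $\Phi_\pi(b)=\sum_{\sigma:\,\tau_i\sigma=\pi}\Phi_\sigma(b-\uu_i)$.
\item[(c)] $\Phi_\pi(b)=\Phi_{\rho\pi}(b_n-N,b_1,\dots,b_{n-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{E:H} we have $\nabla_i\langle P\rangle_b=x_{b_i}\langle y_iP\rangle_b$. Since $y_1+\dots+y_n\in I$, this gives (a).

If $b_i=b_{i+1}$, then $\langle P\rangle_b=0$ for every $s_i$-invariant $P$. For $\pi_i>\pi_{i+1}$, the polynomial $Q_\pi$ is $s_i$-invariant and the sum in (b) is empty, so both sides vanish. For $\pi_i<\pi_{i+1}$,
\[
\nabla_i(\Phi_\pi+\Phi_{\pi s_i})(b)=\eps(\pi)\,x_{b_i}\big\langle y_i(1-D_i)Q_\pi\big\rangle_b=0,
\]
because $y_i(1-D_i)Q_\pi=-y_iy_{i+1}\delta_iQ_\pi$ is $s_i$-invariant. Together with $\Phi_{\pi s_i}(b)=0$ this is (b).

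In the right side of (c), use $H_{b_n-N}=E_NH_{b_n}$ and substitute $(y_n,y_1,\dots,y_{n-1})$ for $(y_1,\dots,y_n)$. The substitution multiplies $\Lambda$ by $(-1)^{n-1}=\eps(\pi)/\eps(\rho\pi)$. Now apply Proposition~\ref{P:rot}.
\end{proof}

The last lemma fixes the normalization. It is also the starting point of Section~\ref{S:initial}.

\begin{lemma}\label{L:packed}
If $P$ is reduced, then $\langle P\rangle_{(1,2,\dots,n)}=x_2x_3^2\cdots x_n^{n-1}\,P(1/x_1,\dots,1/x_n)$.
\end{lemma}

\begin{proof}
We may assume that $P=y^\alpha$ and that $x_1,\dots,x_n$ are distinct. Since $\alpha_i<i$, there is a partial fraction expansion
\[
y^{\alpha_i}H_i(y)=\sum_{c=1}^i\frac{a_{ic}}{1-x_cy},\qquad a_{ii}=\frac{x_i^{\,i-1-\alpha_i}}{\prod_{c<i}(x_i-x_c)} .
\]
So the matrix in \eqref{E:main} is the triangular matrix $[a_{ic}]$ times the Vandermonde matrix $[x_c^{j-1}]$. Its determinant is $\prod_ix_i^{\,i-1-\alpha_i}$.
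\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:disc}]
Assume first that $N>n$. We show that $\mu(\pi,b)=x_{b_1}\cdots x_{b_n}\Phi_\pi(b)$ satisfies the balance equations of the PushTASEP. Fix a state $(\pi,b)$ and put $X=x_{b_1}\cdots x_{b_n}$. The flow out of the state is $X\sum_i\Phi_\pi(b)/x_{b_i}$. By Lemma~\ref{L:three}(a), it is enough to show that the incoming transitions in which the traveler stops at $b_i$ have total flow
\begin{equation}\label{E:flow}
X\,\Phi_\pi(b-\uu_i)/x_{b_i}.
\end{equation}

Such a transition starts at the site $a$ which in the state $(\pi,b)$ is the nearest vacancy to the left of $b_i$. By Lemma~\ref{L:three}(c), both $\mu$ and \eqref{E:flow} may be computed from any $n$ consecutive particles in the periodic extension of a state to $\mathbb Z$. After renumbering the particles we may therefore assume that $b_j=a+j$ for $j\le i$.

Before the transition the positions were $b'=b-\uu_1-\dots-\uu_i$. The possible label sequences were the $\sigma$ with $\tau_{i-1}\cdots\tau_1\sigma=\pi$, and the rate is $1/x_a$. As $\prod_jx_{b'_j}=Xx_a/x_{b_i}$, the flow is
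\[
\frac X{x_{b_i}}\sum_{\sigma:\,\tau_{i-1}\cdots\tau_1\sigma=\pi}\Phi_\sigma(b').
\]
For $j=i-1,\dots,1$, the coordinates $j$ and $j+1$ of $b-\uu_i-\dots-\uu_{j+1}$ are equal. Applying Lemma~\ref{L:three}(b) for these $j$ in turn transforms \eqref{E:flow} into the last display.

By Theorem~\ref{T:AM} and irreducibility, $\Phi$ is a constant multiple of $G$ on the set of states. To find the constant, take $\pi=w_0$ and $b=(1,\dots,n)$. A label that is passed down never goes past a box that later receives a larger label. So in an MLQ with this bottom row, every label moves straight down, by induction from the bottom. Row $k$ then occupies the sites $n-k+1,\dots,n$, and $G_{w_0}(b)=x_2x_3^2\cdots x_n^{n-1}$. This equals $\Phi_{w_0}(b)$, by Lemma~\ref{L:packed} and $Q_{w_0}=1$.

Both sides of \eqref{E:main} are polynomials in the weights. The case $N=n$ therefore follows from the case $N=n+1$ by setting $x_{n+1}=0$.

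Finally let all $x_c=1$. Then $h_m(x_1,\dots,x_{b_i})=\binom{b_i+m-1}m$, and $\nabla_i$ lowers $m$ by one. By column operations, the determinant for $\alpha=0$ is $\Delta(b)/\prod_{d<n}d!$. This gives \eqref{E:unweighted}.
\end{proof}

\section{Correlation function for any initial sequence}\label{S:initial}

From now on $n=N$, so a state is a permutation $w\in S_N$, distributed according to \eqref{E:P}. We regard probabilities as rational functions of $x_1,\dots,x_N$. Let $T_i$ and $T^\sigma$ be the operators $D_i$ and $D^\sigma$ in these variables. The operators $\overline T_i=T_i-1$ also satisfy the braid relations, and they define $\overline T^\sigma$ in the same way. All of these treat the $e_j$ as constants. Put
\[
v_k(t)=\sum_{j=0}^{N-k}\frac{e_{k+j}}{e_k}\Big(-\frac1t\Big)^j .
\]
For $t=x_i$ the sum telescopes to $x_i\,e_{k-1}(x_1,\dots,\widehat{x_i},\dots,x_N)/e_k$. Thus $v_0(x_i)=0$, and $v_k(x_i)=k/N$ when all weights are $1$.

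A \emph{word} will now mean a sequence of distinct letters from $\{1,\dots,N\}$. For a word $a$, let $\nu_a(j,m)$ be the number of $i\le j$ with $a_i>m$. For words of equal length, write $a\preceq c$ if $\nu_a(j,m)\le\nu_c(j,m)$ for all $j$ and $m$. This partial order is the Bruhat order. If $c$ is increasing, then $a\preceq c$ just says that $a_i\le c_i$ for all $i$.

\begin{theorem}\label{T:initial}
Let $1\le k_1<\dots<k_r\le N$, $\sigma\in S_r$ and $c=k_{\sigma_1}\dots k_{\sigma_r}$. Then
\[
\P(w_1\dots w_r\preceq c)=T^\sigma\prod_{i=1}^rv_{k_i}(x_i).
\]
In particular, for the TASEP, $\P(w_1\le k_1,\dots,w_r\le k_r)=k_1\cdots k_r/N^r$.
\end{theorem}

M\"obius inversion then gives $\P(w_1\dots w_r=c)$ for every word $c$.

\begin{proof}
We begin with two identities that are essentially known. The first is the exchange relation of \cite{C,CGW,CMW}. The second is a form of the product formulas of Aas \cite{A} and Cantini \cite{C}. We derive them in our notation.

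Put $Y=x_2x_3^2\cdots x_N^{N-1}$. By Theorem~\ref{T:disc} and Lemma~\ref{L:packed},
\begin{equation}\label{E:link}
\P(w)=\frac{\eps(w)\,Y\,Q_w(1/x_1,\dots,1/x_N)}{e_1\cdots e_{N-1}} .
\end{equation}
Let $w_i<w_{i+1}$ and $p=Q_w(1/x)$. Then
\[
Y\,Q_{ws_i}(1/x)=Y\,\frac{x_{i+1}p-x_is_ip}{x_{i+1}-x_i}=-\overline T_i(Yp),
\]
so $\P(ws_i)=\overline T_i\P(w)$. Hence $T_i\P(w)=\P(w)+\P(ws_i)$, and $T_i\P(ws_i)=0$ since $T_i^2=T_i$. For every $A\subseteq S_N$ this gives
\begin{equation}\label{E:exch}
T_i\,\P(w\in A)=\P(\tau_iw\in A).
\end{equation}
Next, $E_N(1/x_k)=0$ implies $(-x_k)^{k-1}E_{k-1}(1/x_k)=e_kv_k(x_k)/x_k$. As $e_N=x_1\cdots x_N$, formula \eqref{E:link} yields
\begin{equation}\label{E:id}
\P(\id)=\prod_{k=1}^Nv_k(x_k).
\end{equation}

We also need the lifting property of the Bruhat order:
\begin{equation}\label{E:lift}
\text{if } c_i<c_{i+1},\text{ then}\qquad \tau_ia\preceq c\iff a\preceq cs_i .
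\end{equation}
To see this, note that for every word
\[
\max\{\nu(i-1,m),\,\nu(i+1,m)-1\}\le\nu(i,m)\le\min\{\nu(i-1,m)+1,\,\nu(i+1,m)\},
\]
with equality on the left at an ascent and on the right at a descent. So on both sides of \eqref{E:lift} the inequalities with $j=i$ follow from those with $j\ne i$, and the latter are the same on both sides.

By \eqref{E:exch} and \eqref{E:lift}, $T_i$ takes $\P(w_1\dots w_r\preceq c)$ to $\P(w_1\dots w_r\preceq cs_i)$ when $c_i<c_{i+1}$. It is therefore enough to treat $\sigma=\id$.

For $K=\{k_1<\dots<k_r\}$, let $c_K\in S_N$ consist of $k_1\dots k_r$ followed by the other letters in decreasing order. For $j>r$ we have $\nu_{c_K}(j,m)=\min\{\nu_{c_K}(r,m)+j-r,\,N-m\}$. Hence $w\preceq c_K$ if and only if $w_1\dots w_r\preceq k_1\dots k_r$. We prove
\[
\P(w\preceq c_K)=\prod_{i=1}^rv_{k_i}(x_i)
\]
by downward induction on $r$. The case $r=N$ is \eqref{E:id}.

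Let $r<N$, let $m$ be the largest letter outside $K$, and put $K'=K\cup\{m\}$ and $l=N-m+1$. In $c_{K'}$ the letters $m,m+1,\dots,N$ occupy the $l$ positions ending at $r+1$. We get $c_K$ by moving $m$ to the right past $m+1,\dots,N$. Therefore
\[
\P(w\preceq c_K)=T_rT_{r-1}\cdots T_{r+2-l}\,\P(w\preceq c_{K'}).
\]
Put $y_i=1/x_{r+2-i}$ for $1\le i\le l$. In these variables $T_{r+1-i}$ acts as $D_i$, so the operator above is $D_1\cdots D_{l-1}$. By induction, the factors of $\P(w\preceq c_{K'})$ on which it acts are
\[
v_N(1/y_1)\,v_{N-1}(1/y_2)\cdots v_m(1/y_l).
\]
Now $v_k(1/y)$ is a polynomial in $y$ of degree $N-k$ with constant term $1$. So this product is reduced, and by Lemma~\ref{L:left} its image is
\[
v_N(1/y_2)\cdots v_{m+1}(1/y_l)=v_{m+1}(x_{r+2-l})\cdots v_N(x_r).
\]
This is the claim for $K$.
\end{proof}

For many words the M\"obius inversion takes a simple form. The next statement includes the decreasing words of \cite[Theorem 5.1]{AL}, now with weights. Weighted correlations of two adjacent sites were computed in \cite{AM}.

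\begin{corollary}
Let $c$ be as in Theorem~\ref{T:initial}. Suppose that $m+1$ stands to the left of $m$ whenever both occur in $c$. Then
\[
\P(w_1\dots w_r=c)=\overline T^\sigma\prod_{i=1}^r\big(v_{k_i}(x_i)-v_{k_i-1}(x_i)\big).
\]
\end{corollary}

\begin{proof}
By the exchange relation and inclusion--exclusion, the left side is
\[
\overline T^\sigma\sum_{\eta\in\{0,1\}^r}(-1)^{|\eta|}\,\P(w_i\le k_i-\eta_i\text{ for all }i\le r).
\]
If $k-\eta$ is strictly increasing, the probability equals $\prod_iv_{k_i-\eta_i}(x_i)$. Otherwise $k_i-\eta_i=k_{i+1}-\eta_{i+1}$ for some $i$. Then both this product and, by \eqref{E:exch}, the probability are killed by $\overline T_i$. Moreover $k_{i+1}=k_i+1$, so $i+1$ precedes $i$ in $\sigma$, and $\overline T^\sigma$ can be written with $\overline T_i$ acting first. Thus every probability may be replaced by the corresponding product.
\end{proof}

\begin{remark}
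Aas and Linusson ask whether there is a reason why the positions of the first labels and the labels in the first positions obey the same formula in the decreasing case. Theorem~\ref{T:disc} and \eqref{E:link} show that for every pattern both are governed by the polynomials $Q_\pi$. For positions we substitute difference operators for the variables, and for labels we substitute the inverse weights. We do not have a bijective explanation.
\end{remark}

\section{Correlations between blocks}\label{S:corr}

\begin{theorem}\label{T:indep}
Let $u$ and $u'$ be words of lengths $r$ and $s$, and let $d\ge0$. If $\min u'>\max u+d+1$, then the events
\[
w_1\dots w_r=u\qquad\text{and}\qquad w_{r+d+1}\dots w_{r+d+s}=u'
\]
are independent, for all weights. In particular, for the TASEP, $\P(w_1\dots w_r=k_1\dots k_r)=N^{-r}$ whenever $k_{i+1}>k_i+1$ for all $i$.
\end{theorem}

The inequality must be strict, since $w_1=k$ and $w_2=k+1$ are not independent \cite{AyL}.

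\begin{proof}
Put $k=\max u$, $t=d+s$ and $z=w_{r+1}\dots w_{r+t}$. The hypothesis implies $t\le N-k$. Call a word \emph{low} if it has length $r$ and its letters are at most $k$. Call it \emph{high} if it has length $t$ and its letters exceed $k$.

We first show that $w_1\dots w_r\preceq a$ and $z\preceq c$ are independent when $a$ is low and $c$ is high. If both words are increasing, then so is their concatenation. Theorem~\ref{T:initial} and rotation invariance then give
\[
\P(w_1\dots w_r\preceq a,\ z\preceq c)=\prod_{i=1}^rv_{a_i}(x_i)\prod_{i=1}^tv_{c_i}(x_{r+i})=\P(w_1\dots w_r\preceq a)\,\P(z\preceq c).
\]
By \eqref{E:exch} and \eqref{E:lift}, we pass to any rearrangements of $a$ and $c$ by applying operators $T_i$ with $i<r$ or $r<i<r+t$. Each of these acts on only one of the two factors, so the factorization persists.

Every $a\preceq u$ is low. By M\"obius inversion, the event $w_1\dots w_r=u$ is thus independent of $z\preceq c$, for every high $c$.

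We now attach a high word $\tilde z$ to $z$. Start with $M=k$ and read $z$ from the left. If $z_j>M$, put $\tilde z_j=z_j$. Otherwise let $\tilde z_j$ be the least integer above $M$ that is not among $\tilde z_1,\dots,\tilde z_{j-1}$, and reset $M=\tilde z_j$. By induction, after $j$ steps the letters produced are distinct and
\[
\{\tilde z_1,\dots,\tilde z_j\}=\{k+1,\dots,M\}\cup\{z_i: i\le j,\ z_i>M\}.
\]
In particular $M\le k+t\le N$, so $\tilde z$ is a high word.

For $m\ge M$ we get $\nu_{\tilde z}(j,m)=\nu_z(j,m)$. For $m\le M$ we get $\nu_{\tilde z}(j,m)=j-\max\{m-k,0\}$, which is the least value possible for a high word. Also $\tilde z_j\ge z_j$ for all $j$. Hence, for high $c$,
\[
z\preceq c\iff\tilde z\preceq c .
\]
By M\"obius inversion over the high words, the event $w_1\dots w_r=u$ is independent of the random word $\tilde z$.

It remains to see that $z$ ends with $u'$ if and only if $\tilde z$ does. After $d$ steps some $l\in\{k+1,\dots,k+d+1\}$ is still unused, and $M<l<\min u'$. As long as $l$ is unused, each further step either has $\tilde z_j=z_j$, or has both $z_j$ and $\tilde z_j$ at most $l$. So $z_j$ is the required letter of $u'$ exactly when $\tilde z_j$ is, and in that case $l$ remains unused. This proves the independence.

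The last statement follows by induction on $r$, since each label of the TASEP has probability $1/N$ at a given site.
\end{proof}

\end{document}
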